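\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\hat T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title[Inverse limits which are not smooth attractors]{Generic unimodal inverse limits are not attractors of dissipative surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E30 (primary), 37B45, 37C70, 37E05 (secondary)}

\begin{document}

\begin{abstract}
We prove that, for a residual set of slopes, a $C^{1+\alpha}$ surface diffeomorphism can have an attractor homeomorphic to the inverse limit of the tent map only if it fixes the core of that attractor pointwise. In particular these continua are not homeomorphic to attractors of H\'enon maps or of any dissipative $C^{1+\alpha}$ surface diffeomorphism. We give applications to the Brown--Barge--Martin family, and show that the slopes for which the shift has no smooth model have full Hausdorff dimension.
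\end{abstract}

\maketitle

\section{Introduction}

Inverse limits of unimodal maps have long served as models of strange attractors in the plane. Barge and Martin~\cite{BM} realized the inverse limit of every interval map as an attractor of a plane homeomorphism, and Boyland, de Carvalho and Hall~\cite{BCH} made this construction continuous in parameters. For the tent maps $T_s$ they obtained a continuous family $\Phi_s$ of disk homeomorphisms whose attractors are the inverse limits $X_s$. Their methods are purely topological, and in~\cite[\S4.1]{BCH} they raise the question of which inverse limits, and which families of them, are attractors of $C^r$ diffeomorphisms.

There are positive results in several directions. Misiurewicz~\cite{Mis} realized the inverse limit of the full quadratic map smoothly in dimension three. Barge~\cite{Barge88} and Szczechla~\cite{Sz} gave differentiable constructions on surfaces for certain maps with finite critical orbits. Bruin~\cite{Bruin} showed that the plane homeomorphism can be taken Lipschitz for unimodal maps. Barge and Holte~\cite{BH} proved that the inverse limits of hyperbolic quadratic maps occur as H\'enon attractors.

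The negative results known to us start from a diffeomorphism, or a family, with prescribed geometry. Barge~\cite{Barge87} and Boro\'nski and \v Stimac~\cite{BoS} show that certain H\'enon attractors have no simple one-dimensional model. Barge and Diamond~\cite{BD} find complicated subcontinua at homoclinic tangencies. As noted in~\cite{BCH}, the antimonotonicity theorem of Kan, Ko\c cak and Yorke~\cite{KKY} obstructs sufficiently regular families. These results leave open the possibility that each $X_s$ is a chaotic attractor of some smooth surface diffeomorphism, chosen to suit it and as degenerate as necessary.

The purpose of this paper is to show that this is false for a generic slope. The main result, Theorem~\ref{main}, provides a residual set of slopes $s\in(\sqrt2,2)$ with the following property: if a $C^{1+\alpha}$ surface diffeomorphism has an attractor homeomorphic to $X_s$, then it is the identity on the core of the attractor, and so is its derivative. No relation between the diffeomorphism and the tent map is assumed. It follows that $X_s$ is not homeomorphic to an attractor of any dissipative $C^{1+\alpha}$ diffeomorphism. In class $C^1$ we obtain a weaker conclusion: unless the core is fixed pointwise, none of its periodic points is hyperbolic.

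The main tool is Theorem~\ref{dioph}, which applies to all slopes. It says that in a smooth model of the tent map, the critical orbit cannot approach the projection of a hyperbolic set too fast. The reason is that the inverse limit contains many parallel arcs which all fold at exactly the same value of the interval coordinate. If this value is very near to a stable manifold, then the signed distance to that manifold has almost the same minimum on each arc. On a surface, an arc lying between two others then forces this function to have an interior local minimum, which is impossible. That a tangency with a stable manifold conflicts with one-dimensional models is a theme of the works cited above. Here we make the conflict quantitative without assuming anything about the shape of the folds. To pass from the dynamics to the space $X_s$ we use the description of its homeomorphisms by Bruin and \v Stimac~\cite{BrS}, which builds on the proof of Ingram's conjecture~\cite{BBS}.

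Section~\ref{sec:tent} collects what we need about tent maps, and Section~\ref{sec:folds} contains the two theorems. Section~\ref{sec:apps} gives applications to the family $\Phi_s$ and to H\'enon maps, and shows that the slopes for which the shift has no $C^{1+\alpha}$ model have Hausdorff dimension one in every interval. These results are not a complete answer to the question of~\cite{BCH}. We do not decide what happens for Lebesgue almost every slope, for $C^1$ diffeomorphisms without saddles, or in higher dimensions.

\subsection*{Definitions and notation}
Throughout, $\sqrt2<s<2$ and $T=T_s\colon[0,1]\to[0,1]$ is given by $T(x)=\min\{sx,s(1-x)\}$. We write $c=1/2$ and $c_n=c_n(s)=T^n(c)$, and call the points $c_n$, $n\ge1$, \emph{postcritical}. The interval $I_s=[c_2,c_1]$ is invariant and $T$ is topologically exact on it. Let
\[X_s=\{(x_0,x_1,\dots)\in[0,1]^\N: T(x_{i+1})=x_i\text{ for all }i\},\]
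with projections $\pi_i$ and natural extension $\hT(x_0,x_1,\dots)=(T(x_0),x_0,\dots)$. The \emph{core} $C_s$ consists of the sequences with all entries in $I_s$. It is an indecomposable continuum on which $\hT$ has entropy $\log s$, and $X_s- C_s$ is homeomorphic to $[0,\infty)$. See~\cite{IM} for background.

Surfaces carry a Riemannian metric and need not be compact. A compact invariant set $\Lambda$ of a diffeomorphism $F$ is \emph{locally maximal} if $\Lambda=\bigcap_{n\in\Z}F^n(V)$ for some neighborhood $V$ of $\Lambda$. It is an \emph{attractor} if moreover $V$ can be chosen with $F(\overline V)\subset\Int V$. We call $F$ \emph{dissipative} if $|\det DF|<1$ on $\Lambda$. Hyperbolic sets are compact and invariant, with one-dimensional stable and unstable bundles. A \emph{saddle} is a periodic point whose orbit is such a set.

We use Katok's theorem~\cite{Katok}, \cite[Supplement, \S5]{KH} in the following form. If $F$ is a $C^{1+\alpha}$ surface diffeomorphism, $\alpha>0$, and $\mu$ is a compactly supported ergodic measure of positive entropy, then every neighborhood of the support of $\mu$ contains \emph{horseshoes} (infinite hyperbolic sets conjugate to transitive subshifts of finite type) whose entropy is as close as we like to that of~$\mu$.

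\section{Tent maps and their inverse limits}\label{sec:tent}

By Misiurewicz and Szlenk~\cite{MS}, the number of laps of $T_s^n$ has exponential growth rate $\log s$, and this rate is approximated by horseshoes (see also~\cite[Chapter~4]{ALM}). Shrinking the intervals of a horseshoe slightly makes it persistent. So for each $s_0$ and $\eps>0$ there are integers $\ell\ge1$ and $M\ge(s_0e^{-\eps})^\ell$, a closed interval $J$, and disjoint closed intervals $J_1,\dots,J_M\subset\Int J$ such that, for all $s$ near $s_0$ and all $m$,
\begin{equation}\label{horseshoe}
J\subset\Int I_s,\qquad J\subset\Int T_s^\ell(J_m),\qquad c\notin T_s^i(J_m)\quad(0\le i<\ell).
\end{equation}

The first lemma is a version of a familiar property of the tent family (compare~\cite{BDOT}).

\begin{lemma}\label{hit}
Let $\omega\subset(\sqrt2,2)$ be a non-degenerate interval, and let $y(s)\in I_s$ depend continuously on $s\in\omega$. Then $c_n(s)=y(s)$ for some $s\in\omega$ and $n\ge1$.
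\end{lemma}

\begin{proof}
Suppose not, and let $N_n(s)$ be the number of solutions of $T_s^n(x)=y(s)$. No solution is a turning point of $T_s^n$ or an endpoint of $[0,1]$, so each $N_n$ is locally constant, and hence constant, on $\omega$. Now $N_n(s)$ is at most the number of laps of $T_s^n$. On the other hand, exactness gives a point of $J$ which is mapped to $y(s)$ by some iterate, and by~\eqref{horseshoe} this point has at least $M^k$ preimages under $T_s^{\ell k}$. Thus $\limsup\frac1n\log N_n(s)=\log s$, which is not constant on $\omega$.
\end{proof}

Let $\cS$ be the set of slopes $s\in(\sqrt2,2)$ such that
\begin{enumerate}[(1)]
\item the orbit of $c$ is dense in $I_s$, and
\item for each periodic point $y\in I_s$, there are infinitely many $n$ with $|c_n-y|<\exp(-n^n)$.
\end{enumerate}

\begin{corollary}\label{residual}
The set $\cS$ is residual in $(\sqrt2,2)$.
\end{corollary}

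\begin{proof}
Let $\omega$ be an open interval with rational endpoints, and $m\ge1$. If $y$ is a rational number lying in $I_s$ for all $s\in\omega$, then by Lemma~\ref{hit} the set of $s\in\omega$ with $|c_n(s)-y|<1/m$ for some $n$ is open and dense in $\omega$. Hence~(1) holds on a residual set.

When~(1) holds, each periodic orbit in $I_s$ avoids $c$ and lies in $\Int I_s$, so it continues to nearby slopes with the same itinerary. There are countably many pairs consisting of an interval $\omega$ as above and such a continuation $y(s)$ over $\omega$. For each pair, the set of $s\in\omega$ with $|c_n(s)-y(s)|<\exp(-n^n)$ for some $n\ge m$ is open. It is dense by Lemma~\ref{hit}, since $c_n(s)=y(s)$ for one $n$ implies the same for infinitely many. The result follows from Baire's theorem.
\end{proof}

Bruin and \v Stimac~\cite{BrS} proved that every self-homeomorphism of $X_s$ is isotopic to $\hT^R$ for some $R\in\Z$. The next lemma is a consequence of their theorem and is not claimed as new. The endpoint argument in its proof goes back to~\cite{BM2}.

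\begin{lemma}\label{rigid}
If the orbit of $c$ is dense in $I_s$, then every self-homeomorphism of $X_s$ agrees on $C_s$ with $\hT^R$ for some $R\in\Z$.
\end{lemma}

\begin{proof}
Call a point an \emph{endpoint} if, of any two subcontinua containing it, one contains the other. An isotopy starting at the identity moves an endpoint along a path of endpoints. This path is constant, since otherwise it contains an arc, and the interior points of an arc are not endpoints. So it is enough to show that endpoints are dense in $C_s$.

The points of $C_s$ with $|x_{n+1}-c|<s^{-2n}$ for infinitely many $n$ form a $G_\delta$ set. It is dense because, for each open $V\subset I_s$ and each $m$, there are arbitrarily large $j$ with $c_j\in V$, and a point of $C_s$ with $x_{m+j}=c$ then has $x_m\in V$. Let $A$ and $B$ be subcontinua containing a point of this set. For the values of $n$ in question, the intervals $\pi_n(A),\pi_n(B)\subset[0,c_1]$ share a point within $s^{1-2n}$ of $c_1$, so one lies in the $s^{1-2n}$-neighborhood of the other. Say that $\pi_n(A)$ lies in this neighborhood of $\pi_n(B)$ for infinitely many $n$. Applying $T^{n-m}$ and letting $n\to\infty$ gives $\pi_m(A)\subset\pi_m(B)$ for every $m$. Hence $A\subset B$.
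\end{proof}

\section{Folds and stable manifolds}\label{sec:folds}

A \emph{model} of $T$ of order $R\ge1$ consists of a $C^1$ surface diffeomorphism $F$, a compact invariant set $\Lambda$, and a homeomorphism $h\colon\Lambda\to C_s$ with $h\circ F=\hT^R\circ h$. Given a model, we write
\[x=\pi_0\circ h\colon\Lambda\to I_s,\qquad\text{so that}\qquad x\circ F=T^R\circ x.\]
Nothing is assumed about the modulus of continuity of $h$. A hyperbolic set $H\subset\Lambda$ is \emph{non-critical} if no $T$-orbit starting in $x(H)$ contains $c$. By compactness, these orbits then stay a definite distance from $c$.

The first lemma compares the coordinate $x$ with the signed distance to a stable manifold.

\begin{lemma}\label{wall}
Let $H$ be a non-critical hyperbolic set in a model. There are $r,\theta\in(0,1)$ and $C>1$ with the following property. For $\xi\in H$, put $e(z)=|x(z)-x(\xi)|$ and $Z=\{z\in\Lambda:e(z)\le r\}$. Then there is a $C$-bi-Lipschitz embedding into $\R^2$ of the $r$-neighborhood of $Z$ in the surface, whose first component $u$ satisfies:
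\begin{enumerate}[(a)]
\item $C^{-1}e(z)^{1/\theta}\le|u(z)|\le Ce(z)^\theta$ for all $z\in Z$; and
\item if $z,z'\in Z$ and $x(z)=x(z')\ne x(\xi)$, then $u(z)$ and $u(z')$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
By the stable manifold theorem there are uniformly bi-Lipschitz coordinates $(v_\eta,w_\eta)$ centered at the points $\eta\in H$, in which $W^s_{loc}(\eta)=\{v_\eta=0\}$, and constants $L>\lambda>1$ such that, for all small $\eps$, the boxes $Q_\eta=\{|v_\eta|,|w_\eta|\le\eps\}$ satisfy:
\begin{enumerate}[(I)]
\item if $z\in Q_\eta$ and $F(z)\in Q_{F(\eta)}$, then $v_{F(\eta)}(F(z))=\pm\rho\, v_\eta(z)$, where $\lambda\le\rho\le L$ and the sign depends only on $\eta$;
\item if $z\in Q_\eta$ and $|v_\eta(z)|\le\eps/L$, then $F(z)\in Q_{F(\eta)}$.
\end{enumerate}
Choose $r_1>0$ so that $T^R$ is affine on $[y-r_1,y+r_1]$ for every $y\in x(H)$. Then fix $\eps$ so small that $|x(z)-x(\eta)|\le r_1$ for $z\in\Lambda\cap Q_\eta$.

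Since $h^{-1}$ is uniformly continuous, there are $k_0$ and $r_2\le r_1$ such that, for $z\in\Lambda$ and $\xi\in H$, the inequality $s^{Rk_0}e(z)\le r_2$ puts $F^{k_0}(z)$ in the half-size box at $F^{k_0}(\xi)$. Indeed it implies that coordinates $0,\dots,Rk_0$ of $h(F^{k_0}(z))$ and $h(F^{k_0}(\xi))$ differ by at most $r_2$. For small $r\le r_2s^{-Rk_0}$, define the embedding to be $(v_\eta,w_\eta)\circ F^{k_0}$, where $\eta=F^{k_0}(\xi)$.

Let $z\in Z$. If $m\ge k_0$ and $s^{Rm}e(z)\le r_2$, then $F^j(z)\in Q_{F^j(\xi)}$ for $k_0\le j\le m$, so that $|u(z)|\le\eps\lambda^{k_0-m}$ by~(I). Conversely, if $|u(z)|\le\eps L^{-i}$, then (I) and (II) keep $F^j(z)$ in $Q_{F^j(\xi)}$ for $k_0\le j\le k_0+i$. The two $x$-orbits then stay $r_1$-close up to time $k_0+i$, and their distance is multiplied by $s^R$ at each step. Hence $s^{R(k_0+i)}e(z)\le r_1$. These two implications give~(a).

For~(b), let $m$ be the last time up to which the orbits of both $z$ and $z'$ have remained in the boxes since time $k_0$. It is finite by the above, and is uniformly large if $r$ is small. By~(II), one of $F^m(z)$ and $F^m(z')$ has $v$-coordinate of modulus greater than $\eps/L$. Their images under $h$ agree in coordinates $0,\dots,Rm$, so if $r$ is small enough their $v$-coordinates differ by less than $\eps/L$, and have the same sign. Now apply~(I).
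\end{proof}

The second lemma provides parallel arcs at controlled distances.

\begin{lemma}\label{leaves}
Let $p$ be a saddle in a model, and suppose that $x(p)$ is not postcritical. Then there are $C^1$ coordinates $(\tau,v)$ near $p$, a non-degenerate closed interval $J_0$, constants $0<\mu_1<\mu_2<1$, and arcs $\Gamma_\infty$ and $\Gamma_k$ (for all large $k$) contained in $\Lambda$, such that
\begin{enumerate}[(a)]
\item $x$ maps each of these arcs homeomorphically onto $J_0$, and $\Gamma_k\to\Gamma_\infty$ uniformly when they are parameterized by $x$; and
\item $v=0$ on $\Gamma_\infty$, and $\mu_1^k\le v\le\mu_2^k$ on $\Gamma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit of $x(p)$ avoids $c$ and lies in $\Int I_s$. Choose $q$ so that $G=F^q$ fixes $p$ with positive eigenvalues, and $S=T^{Rq}$ is increasing at $x(p)$. Choose a small chart $(\tau,v)$ whose axes are the local invariant manifolds, with $W^u_{loc}(p)=\{v=0\}$. In this chart $G$ multiplies $v$ by a factor lying in a compact subset of $(0,1)$.

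Let $J_0$ be an interval centered at $x(p)$ on which $S$ is affine. If $J_0$ is short enough and $k_0$ is large enough, the set
\[V=\{z\in\Lambda: x(G^{-i}(z))\in J_0\text{ for }0\le i\le k_0\}\]
lies in the chart. The points with $x(G^{-i}(z))\in J_0$ for all $i\ge0$ form an arc $\Gamma_\infty$, which $x$ maps homeomorphically onto $J_0$. Their backward orbits stay in the chart, so $v=0$ on $\Gamma_\infty$.

By exactness, some $y\in\Int J_0$ other than $x(p)$ has $S^m(y)=x(p)$ for some $m$. The orbit of $y$ does not meet $c$, since $x(p)$ is not postcritical. So $G^{m+k_0}$ maps a short subarc of $\Gamma_\infty$ around the point over $y$ to an arc $\Gamma\subset V$, which $x$ maps homeomorphically onto a neighborhood of $x(p)$. The point of $\Gamma$ over $x(p)$ is different from $p$, and its forward orbit stays in $V$. It therefore lies in $W^s_{loc}(p)-\{p\}$. After shortening $\Gamma$ and changing the sign of $v$ if necessary, we have $v>0$ on $\Gamma$.

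For large $k$, let $\Gamma_k$ be the image under $G^k$ of the subarc of $\Gamma$ lying over $(S|_{J_0})^{-k}(J_0)$. The intermediate images lie in $V$, which gives~(b). Points of $\Gamma_k$ and $\Gamma_\infty$ with the same value of $x$ have images under $h$ which agree in coordinates $0,\dots,Rqk$, which gives~(a).
\end{proof}

We can now show that the critical orbit keeps away from hyperbolic sets.

\begin{theorem}\label{dioph}
Suppose that a model of $T_s$ contains a saddle $p$ for which $x(p)$ is not postcritical. Then for every non-critical hyperbolic set $H\subset\Lambda$ there is a constant $C_0$ such that
\[\dist(c_n,x(H))\ge\exp(-C_0^{\,n})\qquad\text{for all }n\ge1.\]
\end{theorem}

\begin{proof}
If $c$ is periodic, its orbit is finite and misses $x(H)$, so we assume that it is not. We use the notation of Lemmas~\ref{wall} and~\ref{leaves}, and write $d_n=\dist(c_n,x(H))$.

By exactness, for each residue class modulo $R$ we can choose an integer $k$ in that class and a point $a\in\Int J_0$ with $T^k(a)=c$. Choose also a closed interval $J\subset J_0$ centered at $a$ which contains no other point of $\bigcup_{i\le k}T^{-i}(c)$. Fix $r_0\le r/2$ so that each of these finitely many intervals has length greater than $8r_0$. For $n\ge1$ put
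\[\delta=\min\{r_0,d_1,\dots,d_{n-1}\}\qquad\text{and}\qquad t=\delta\exp(-n).\]
We shall find $K\ge1$, independent of $n$, such that
\begin{equation}\label{goal}
\delta>0\implies d_n\ge t^K.
\end{equation}
This proves the theorem: by induction $\delta>0$ for all $n$, and the numbers $D_n=\log(1/\delta)$ satisfy $D_{n+1}\le K(D_n+n)$, so they grow at most exponentially.

Suppose then that $\delta>0$ and $d_n<t^K$. The constants $A_1,A_2,A_3,K$ below are chosen in that order, independently of $n$. The choices are possible because $t\le\delta$ and $t\le\exp(-n)$.

Choose $\xi\in H$ such that $y=x(\xi)$ satisfies $|c_n-y|=d_n$, and let $u$ be the corresponding function from Lemma~\ref{wall}. Choose $k$, $a$ and $J$ as above with $k+n=RN$ for an integer $N$, and define
\[U=u\circ F^N,\qquad E=|x\circ F^N-y|=|T^{k+n}\circ x-y|,\qquad \eta=Cd_n^{\,\theta}.\]
The value of $T^{k+n}$ at a turning point in $J$ is one of $c_1,\dots,c_n$. Consequently:
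\begin{equation}\label{gap}
\text{each turning value of }T^{k+n}|_J\text{ is at distance either $d_n$ or at least $\delta$ from }y.
\end{equation}

\medskip\noindent\textit{The first arc.}
The map $T^{k+n}$ has a turning point at $a$ with value $c_n$. Suppose that it is a local minimum; the other case is symmetric. Moving away from $a$ on either side, $T^{k+n}$ increases monotonically until it reaches $y+\delta$. For an earlier turning value would be some $c_i$ with $i<n$ and $|c_i-y|<\delta$, contrary to the definition of $\delta$. The value $y+\delta$ is reached within distance $2\delta$ of $a$, and so in the middle half of $J$. Let $\gamma_0=[\tau_-,\tau_+]\times\{0\}$ be the subarc of $\Gamma_\infty$ over the interval between the two points so obtained, and let $(\tau_*,0)$ be its point over $a$.

We have $E\le\delta$ on $\gamma_0$, so $F^N(\gamma_0)\subset Z$. Since $N$ is at most a constant multiple of $n$, we can choose $A_1$ so that the following hold on the $t^{A_1}$-neighborhood of $\gamma_0$, in the coordinates $(\tau,v)$: the map $F^N$ is $t^{-A_1}$-Lipschitz, and $U$ is the first component of a $t^{-A_1}$-bi-Lipschitz embedding into $\R^2$. We also require that $t^{A_1}\le C^{-1}\delta^{1/\theta}$.

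By Lemma~\ref{wall}(b), $U$ has the same sign at the two ends of $\gamma_0$. Replacing $u$ by $-u$ if necessary, we have $U\ge t^{A_1}$ there. The points of $\gamma_0$ with $E>d_n$ form two intervals containing these ends. On them $U$ does not vanish, and so is positive. At all other points $|U|\le\eta$. Therefore
\begin{equation}\label{first}
U\ge-\eta\text{ on }\gamma_0,\qquad\text{and}\qquad |U(\tau_*,0)|\le\eta.
\end{equation}

\medskip\noindent\textit{A thin rectangle.}
Let $P=[\tau_-,\tau_+]\times[0,t^{A_2}]$ and $\kappa=t^{A_2-A_1}$. Choose $A_2$ so large that
\begin{equation}\label{kappa}
\kappa\le t^{A_1}/8,\qquad (2C\kappa)^\theta<\min\bigl\{\delta,\ (t^{A_1}/2C)^{1/\theta}\bigr\},
\end{equation}
and $F^N(\Lambda\cap P)\subset Z$. The last condition can be met by the uniform continuity of $x$, because $\delta\le r/2$. By Lemma~\ref{wall}(a),
\begin{equation}\label{compare}
C^{-1}E^{1/\theta}\le|U|\le CE^\theta\qquad\text{on }\Lambda\cap P.
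\end{equation}
Take $K$ large enough that $\eta\le\kappa$. The function $U$ varies by at most $\kappa$ on each vertical segment of $P$, so
\begin{equation}\label{box}
U\ge-2\kappa\text{ on }P,\qquad U\ge t^{A_1}/2\text{ on the vertical sides of }P.
\end{equation}

\medskip\noindent\textit{Two more arcs.}
Let $k_2$ be the least integer with $\mu_2^{k_2}\le t^{A_2}/2$, and let $k_1$ be the least integer with $\mu_2^{k_1}\le\mu_1^{k_2}/2$. Both are as large as we wish if $A_2$ is large. By Lemma~\ref{leaves}, the part of $\Gamma_{k_j}$ over $J$ then contains an arc $\gamma_j$ ($j=1,2$) which crosses $P$ from one vertical side to the other. On $\gamma_1$ we have $\mu_1^{k_1}\le v\le\mu_1^{k_2}/2$, and on $\gamma_2$ we have $\mu_1^{k_2}\le v\le t^{A_2}/2$. The number $\mu_1^{k_1}$ is bounded below by a fixed power of $t$, so we can choose $A_3$ with
\[\rho:=t^{A_3}\le\min\{\mu_1^{k_1}/2,\ t^{2A_1}/4\}.\]
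Since $x$ is monotone along $\gamma_j$, \eqref{gap} shows that any non-zero local extreme value of $E$ in the interior of $\gamma_j$ is either equal to $d_n$ or at least $\delta$. We use this twice.

First, $U\ge-\eta$ on $\gamma_2$. If not, pick $z\in\gamma_2$ with $U(z)<-\eta$, and take the maximal interval of $\gamma_2$ around $z$ on which $U<0$. By~\eqref{box} and~\eqref{compare}, $U$ and $E$ vanish at both of its ends, while $E(z)>d_n$. The maximum of $E$ on this interval is therefore at least $\delta$. At the point where it is attained we have $U\le-t^{A_1}$, contradicting~\eqref{box}.

Second, there is a point $z_*\in\gamma_1$ with $|U(z_*)|\le\eta$. At a point of $\gamma_1$ with $\tau=\tau_*$ we have $|U|\le2\kappa$ by~\eqref{first}, and hence $E\le(2C\kappa)^\theta$. At the ends of $\gamma_1$ we have $E\ge(t^{A_1}/2C)^{1/\theta}$. By~\eqref{kappa}, the minimum of $E$ on $\gamma_1$ is attained at an interior point $z_*$, and is less than $\delta$. So it is $0$ or $d_n$, and $|U(z_*)|\le\eta$.

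\medskip\noindent\textit{The minimum principle.}
Let $\Omega$ be the component of $\Int P-\gamma_2$ below $\gamma_2$. Its boundary is contained in the union of $\gamma_0$, $\gamma_2$ and the vertical sides of $P$, so $U\ge-\eta$ on $\partial\Omega$. Being a component of an embedding into $\R^2$, the function $U$ has no interior local minimum. Hence $U\ge-\eta$ on $\Omega$.

The open disk of radius $\rho$ about $z_*$ is contained in $\Omega$. Indeed it lies in the strip $0<v<\mu_1^{k_2}$; and by~\eqref{box} and the Lipschitz bound on $U$, the distance from $z_*$ to the vertical sides is at least $3t^{2A_1}/8$. The image of this disk under the embedding contains the open disk of radius $t^{A_1}\rho$ about the image of $z_*$. Therefore $-\eta\le\eta-t^{A_1}\rho$, which gives
\[t^{A_1+A_3}\le2\eta\le2Ct^{\theta K}.\]
This is false for large $K$, and~\eqref{goal} follows.
\end{proof}

The main theorem combines this estimate with the results of Section~\ref{sec:tent}.

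\begin{theorem}\label{main}
Let $s$ belong to the residual set $\cS$. Let $F$ be a $C^1$ surface diffeomorphism, and $\Lambda$ be a compact invariant set.
\begin{enumerate}[(a)]
\item Suppose that $\Lambda$ is homeomorphic to $C_s$, and that $F|_\Lambda$ is topologically conjugate to $\hT^R|_{C_s}$ for some $R\ne0$. Then no periodic point in $\Lambda$ is hyperbolic. If $\Lambda$ is locally maximal, then $F$ is not $C^{1+\alpha}$ for any $\alpha>0$.
\item Suppose that $\Lambda$ is homeomorphic to $X_s$, and let $\Lambda_0\subset\Lambda$ correspond to the core. Then one of the following holds:
\begin{enumerate}[(i)]
\item $F(z)=z$ and $DF(z)=\mathrm{Id}$ for all $z\in\Lambda_0$;
\item $F|_{\Lambda_0}$ has positive entropy, and no periodic point in $\Lambda_0$ is hyperbolic.
\end{enumerate}
\item If, in~(b), $F$ is $C^{1+\alpha}$ for some $\alpha>0$ and $\Lambda$ is locally maximal, then~(i) holds.
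\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part (a):} Replacing $F$ by $F^{-1}$ if necessary, we have a model of order $R\ge1$. It contains no sink or source, because $F|_\Lambda$ is transitive and $\Lambda$ is infinite. Suppose that it contains a saddle $p$. Since the critical orbit is dense, the periodic point $x(p)$ is not postcritical, and the orbit $H$ of $p$ is non-critical. Theorem~\ref{dioph} gives $|c_n-x(p)|\ge\exp(-C_0^{\,n})$ for all $n$, contradicting condition~(2) in the definition of $\cS$.

If $F$ is $C^{1+\alpha}$ and $\Lambda$ is locally maximal, then Katok's theorem provides a horseshoe in $\Lambda$, since $F|_\Lambda$ has positive entropy. A horseshoe contains saddles, so this is impossible.

\medskip\noindent\textit{Part (b):} By Lemma~\ref{rigid}, $\Lambda_0$ is invariant and $F|_{\Lambda_0}$ is conjugate to $\hT^R|_{C_s}$ for some $R\in\Z$. If $R\ne0$, then~(ii) holds by~(a). If $R=0$, then $\Lambda_0$ consists of fixed points. Suppose that $DF(z)\ne\mathrm{Id}$ for some $z\in\Lambda_0$. By the implicit function theorem, the fixed points near $z$ lie on a $C^1$ curve. A small non-degenerate subcontinuum of $\Lambda_0$ near $z$ is then an arc with non-empty interior in $\Lambda_0$. This is impossible in an indecomposable continuum, so~(i) holds.

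\medskip\noindent\textit{Part (c):} If~(ii) holds, Katok's theorem and local maximality give a horseshoe in $\Lambda$. It contains a recurrent, non-periodic point whose orbit is dense in it. This point is not in $\Lambda-\Lambda_0$, since a recurrent point of a homeomorphism of $[0,\infty)$ is fixed. So the horseshoe lies in $\Lambda_0$, and its saddles contradict~(ii).
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item Alternative~(i) cannot be removed. Every non-separating plane continuum is an attractor of a differentiable flow which is stationary on it (see~\cite{Gu}).
\item Theorem~\ref{dioph} restricts the smooth models of every slope. In a locally maximal $C^{1+\alpha}$ model, Katok's theorem gives infinitely many saddles, and at most one periodic orbit of $T$ is postcritical. So the critical orbit never enters the projection of a non-critical hyperbolic set. For instance, if $c$ is strictly preperiodic, then the periodic orbit on which it lands does not correspond to a saddle.
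\item The H\"older continuity of $DF$ is used only to produce hyperbolic sets. The dimension of the surface is used in the minimum principle, where two arcs enclose a third.
\end{enumerate}
\end{remarks}

\section{Applications}\label{sec:apps}

\subsection{The Brown--Barge--Martin family}
The disk homeomorphism $\Phi_s$ of~\cite[\S4.1]{BCH} has an attractor on which it is conjugate to $\hT_s\colon X_s\to X_s$. Theorem~\ref{main} therefore has the following consequence.

\begin{corollary}
For $s\in\cS$, the homeomorphism $\Phi_s$ is not topologically conjugate to a $C^{1+\alpha}$ diffeomorphism, or to a $C^1$ diffeomorphism all of whose periodic points are hyperbolic. The same is true of every surface homeomorphism which has an attractor on which it is conjugate to $\hT_s$.
\end{corollary}

In particular there is no interval of slopes over which the natural extensions of the tent maps are attractors of a family of $C^{1+\alpha}$ surface diffeomorphisms. Unlike the obstruction coming from~\cite{KKY}, this needs neither dissipation nor non-degeneracy of tangencies, and the family need not even be continuous.

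\subsection{H\'enon attractors}
Alternative~(i) of Theorem~\ref{main} is incompatible with dissipation. It is also impossible for a H\'enon map $(x,y)\mapsto(a-x^2-by,x)$, which has at most two fixed points. We obtain a statement in which the dynamics of the tent map plays no part.

\begin{corollary}\label{henon}
For $s\in\cS$, the continuum $X_s$ is not homeomorphic to an attractor of any dissipative $C^{1+\alpha}$ surface diffeomorphism, or to a locally maximal invariant set of any H\'enon map with $b\ne0$.
\end{corollary}

When the turning point of $T_s$ is periodic, $X_s$ is homeomorphic to the inverse limit of the quadratic map with the same kneading sequence~\cite{Holte}, and so to a H\'enon attractor~\cite{BH}. Such slopes are dense, by Lemma~\ref{hit} with $y(s)=c$. Thus the set of slopes for which $X_s$ is homeomorphic to a H\'enon attractor is both dense and meager.

\subsection{Hausdorff dimension}
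The slopes in $\cS$ are defined by an extreme Liouville condition. Using horseshoes in place of periodic orbits, we obtain a set of non-smoothable slopes which is large in a metric sense.

\begin{theorem}\label{dimension}
Let $\mathcal N$ be the set of slopes $s$ for which $\hT_s|_{C_s}$ is not topologically conjugate to the restriction of a $C^{1+\alpha}$ surface diffeomorphism to a locally maximal set, for any $\alpha>0$. Then $\mathcal N$ has Hausdorff dimension one in every non-degenerate subinterval of $(\sqrt2,2)$.
\end{theorem}

\begin{proof}
Fix $s_0$ and a small $\eps>0$, and let $\omega=[s_0,s_1]$ be a short interval on which~\eqref{horseshoe} holds. For $s\in\omega$ and $\sigma\in\{1,\dots,M\}^\N$, let $y_s(\sigma)$ be the point with $T_s^{\ell k}(y_s(\sigma))\in J_{\sigma_k}$ for all $k\ge0$. It depends continuously on $(s,\sigma)$.

\medskip\noindent\textit{A set of itineraries.}
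Call a set $W$ of words of a common length $L$ in $\{1,\dots,M\}$ \emph{large} if $\#W\ge(Me^{-2\eps})^L$. List the large sets as $W_1,W_2,\dots$, with word lengths $L_1,L_2,\dots$, so that each occurs infinitely often. Choose integers $0=a_1<a_2<\cdots$ such that $L_i$ divides $a_{i+1}-a_i$ and, for $i\ge2$,
\[a_i\ge iL_i\qquad\text{and}\qquad a_{i+1}-a_i\ge a_i^{\,a_i}.\]
Let $\cT$ be the compact set of sequences whose entries in positions $a_i,\dots,a_{i+1}-1$ form a concatenation of words from $W_i$, for every $i$. Choosing these words independently and uniformly defines a probability measure $\nu$ on $\cT$. Since $L_i/a_i\to0$, every cylinder of sufficiently large length $m$ has measure at most $(Me^{-3\eps})^{-m}$.

\medskip\noindent\textit{A set of slopes.}
By Lemma~\ref{hit}, $\cT$ is the union of the compact sets
\[\cT_n=\{\sigma\in\cT: c_n(s)=y_s(\sigma)\text{ for some }s\in\omega\}.\]
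Fix $n$ with $\nu(\cT_n)>0$, and let $\Sigma$ be the set of $s\in\omega$ with $c_n(s)\in y_s(\cT)$. Each $s\in\Sigma$ determines a sequence $\sigma(s)$, and these sequences exhaust $\cT_n$.

Induction gives $|c_i(s)-c_i(s')|\le C_1s_1^i|s-s'|$ on $\omega$, for a constant $C_1$. Since the intervals $J_1,\dots,J_M$ are disjoint, there is $C_2$ such that $\sigma(s)$ and $\sigma(s')$ agree in their first $m$ entries whenever $|s-s'|\le C_2^{-1}s_1^{-\ell m}$. So any cover of $\Sigma$ by sufficiently short intervals $V_j$ satisfies $\nu(\cT_n)\le C_3\sum|V_j|^D$, where
\[D=\frac{\log(Me^{-3\eps})}{\ell\log s_1}\ge\frac{\log s_0-4\eps}{\log s_1}.\]
Thus $\dim_H\Sigma\ge D$. As $\eps$ and $s_1-s_0$ can be taken arbitrarily small, it remains to prove that $\Sigma\subset\mathcal N$.

\medskip\noindent\textit{These slopes have no smooth model.}
Let $s\in\Sigma$, and suppose that $T_s$ has a locally maximal $C^{1+\alpha}$ model of order one. The set
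\[Y=\{z\in\Lambda: x(F^{\ell k}(z))\in J_1\cup\dots\cup J_M\text{ for all }k\in\Z\}\]
is locally maximal for $F^\ell$, and $F^\ell|_Y$ is conjugate to the full shift on $M$ symbols. By Katok's theorem, $Y$ contains a horseshoe $H_0$ for $F^\ell$ of entropy greater than $\log M-\eps$. It is a subshift of finite type. Taking all loops of a suitable length at one vertex of a graph which presents it, we find a large set $W$ such that $H_0$ contains every concatenation of words of $W$.

The set $H=\bigcup_{i<\ell}F^i(H_0)$ is hyperbolic, and is non-critical by~\eqref{horseshoe}. It contains infinitely many saddles, so Theorem~\ref{dioph} applies. There are infinitely many $i$ with $W_i=W$. For these, the itinerary of $c_{n+\ell a_i}$ agrees with that of a point of $x(H_0)$ for $a_{i+1}-a_i$ steps. Hence
\[\exp\bigl(-C_0^{\,n+\ell a_i}\bigr)\le\dist(c_{n+\ell a_i},x(H))\le s^{-\ell(a_{i+1}-a_i)}\le\exp\bigl(-a_i^{\,a_i}\,\ell\log s\bigr),\]
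which is false for large $i$.
\end{proof}

We do not know whether $\mathcal N$ has positive Lebesgue measure. For a typical slope, the critical orbit follows any given hyperbolic set only for logarithmically long stretches, and Theorem~\ref{dioph} gives no contradiction.

\end{document}
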